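# The Bernstein ideal of a locally formal arrangement of linear hyperplanes

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $V$ be a complex vector space of dimension $n$, and let $l_1,\dots,l_p$ be nonzero linear forms on $V$, no two proportional. Their kernels $H_i$ form an arrangement $\mathcal A$. As in [OT], $L(\mathcal A)$ is the set of intersections of the $H_i$, including $V$. For $X\in L(\mathcal A)$ put
$$J(X)=\{i\;;\;X\subset H_i\},\qquad p(X)=\operatorname{card}J(X),\qquad r(X)=\operatorname{codim}X,$$
and let $\mathcal A_X=\{H_i\}_{i\in J(X)}$. Let $L'(\mathcal A)$ be the set of $X\ne V$ for which $\mathcal A_X$ is irreducible, that is, not a product of two nonempty arrangements. For any $p$-tuple $t$ we write $t_X=\sum_{i\in J(X)}t_i$.

Let $R_X$ be the space of linear relations between the $l_i$, $i\in J(X)$. The arrangement $\mathcal A_X$ is *formal* if $R_X$ is spanned by relations with three terms. The arrangement $\mathcal A$ is *locally formal* if every $\mathcal A_X$, including $\mathcal A$ itself, is formal. Free arrangements are locally formal [Y]. So are all $K(\pi,1)$ arrangements [FR], in particular the simplicial ones [De], and all restrictions of these [MMR].

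Let $D$ be the Weyl algebra of $V$ and $s=(s_1,\dots,s_p)$. For $a\in\mathbf N^p$, let $\mathcal B^a(\mathcal A)$ be the ideal of those $b\in\mathbf C[s]$ for which
$$b(s)\,l_1^{s_1}\cdots l_p^{s_p}\in D[s]\,l_1^{s_1+a_1}\cdots l_p^{s_p+a_p}.$$
For $a=(1,\dots,1)$ this is the Bernstein ideal $\mathcal B(\mathcal A)$. Maisonobe [M1] proved that if $\mathcal A$ is free, then $\mathcal B(\mathcal A)$ is generated by
$$b_{\mathcal A}=\prod_{X\in L'(\mathcal A)}\ \prod_{j=0}^{2(p(X)-r(X))}(s_X+r(X)+j).$$
We determine exactly the arrangements for which this formula holds.

**Theorem 1.** *The following conditions are equivalent:*

1. *$\mathcal A$ is locally formal;*
2. *$\mathcal B(\mathcal A)$ is generated by $b_{\mathcal A}$;*
3. *$b_{\mathcal A}\in\mathcal B(\mathcal A)$;*
4. *$\mathcal B(\mathcal A)$ is stable under $(s_1,\dots,s_p)\mapsto(-s_1-2,\dots,-s_p-2)$.*

The proof applies to all shifts $a$, and to some arrangements that are not formal. For $X\in L'(\mathcal A)$, put $\delta(X)=0$ if $\mathcal A_X$ is locally formal and $\delta(X)=r(X)-2$ otherwise. Set
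$$e_X=\prod_{j=0}^{p(X)+a_X-2r(X)+\delta(X)}(s_X+r(X)+j),\qquad b^a=\prod_{X\in L'(\mathcal A),\ a_X>0}e_X .$$

**Theorem 2.** *For every arrangement and every $a\in\mathbf N^p$, the reduced polynomial $b^a$ belongs to $\mathcal B^a(\mathcal A)$. It generates this ideal if each $X\in L'(\mathcal A)$ with $a_X>0$ satisfies one of the following conditions:*

- *$\mathcal A_X$ is locally formal;*
- *$R_X\neq\sum_{Y\supsetneq X}R_Y$, the sum being over $Y\in L(\mathcal A)$.*

*In particular, $b^a$ generates $\mathcal B^a(\mathcal A)$ whenever all the $\mathcal A_X$ different from $\mathcal A$ are formal.*

**Example 1 (dimension 3).** Let $\mathcal A$ be irreducible of rank 3. Then $\mathcal B(\mathcal A)$ is generated by $b_{\mathcal A}$ if $\mathcal A$ is formal, and by $(s_1+\dots+s_p+2p-2)\,b_{\mathcal A}$ otherwise.

**Example 2 (a non-free family).** For $n\ge3$, consider the $2n$ forms
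$$x_1,\dots,x_n,\quad x_1-x_2,\dots,x_{n-1}-x_n,\quad x_n-2x_1.$$
The span of a minimal dependent subfamily contains every variable occurring in it, so this arrangement is locally formal. It is not free: its exponents would be $(1,2,\dots,2,3)$, giving second Betti number $2n^2-2n-1$ instead of $2n^2-2n$. Its Bernstein ideal is nevertheless generated by $b_{\mathcal A}$.

For free arrangements and arbitrary $a$, Theorem 2 is due to Guo, Wu and Xiang [GWX]. Bath [Ba1] proved that $\mathcal B^a(\mathcal A)$ is principal and reduced for tame arrangements, and completed the computation of $\mathcal B(\mathcal A)$ for generic arrangements begun in [M2]. For arbitrary arrangements, Wu [W] found some of the codimension one components of the zero locus, and Bath [Ba2] bounded these components using the regularity of logarithmic forms. A relation with formality was asked for in [DST], and was established for the roots of the $b$-function in rank three in [Ba3].

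We assume neither freeness nor tameness. We keep the Euler identity of [M1] and the use of local cohomology in [CNM] and [Ba2]. The main steps are a sharper regularity bound for locally formal arrangements and a construction of the functional equation by gluing over $L(\mathcal A)$. Outside the hypotheses of Theorem 2, we obtain an element of the ideal and a common divisor of its elements, but we do not determine the ideal.

## 1. Complements on logarithmic differential forms

**Notation 1.** Write $Y\le X$ when $J(Y)\subset J(X)$. We regard $\mathcal A_X$ as an arrangement in $V_X=V/X$. Denote by $S_X$ and $\Omega_X$ the algebras of polynomial functions and forms on $V_X$, by $\mathfrak m=\mathfrak m_X$ the ideal of the origin, by $E$ the Euler field, and by $dx_X$ a constant volume form. Put $f_X=\prod_{i\in J(X)}l_i$ and $\omega_i=dl_i/l_i$.

For $Y\le X$, let $U_{X,Y}\subset V_X$ be the open set where $f_X/f_Y\neq0$. Its algebras of regular functions and forms are $S_{X,Y}$ and $\Omega_{X,Y}$. The $U_{X,Y}$ with $Y<X$ form an affine cover of $V_X\setminus0$ which is stable under intersection.

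Linear forms and their differentials have *weight* $1$, constant vectors have weight $-1$, and the $s_i$ have weight $0$.

Let $\Omega(\mathcal A_X)$ be the algebra of logarithmic forms, that is, of forms $\eta$ such that $f_X\eta$ and $f_Xd\eta$ are polynomial. We use the following standard properties [OT]. It is a reflexive $S_X$-module, stable under $d$ and under contraction by $E$. It is the tensor product of the corresponding algebras of the irreducible factors. Finally, the family $M_X=\Omega(\mathcal A_X)$ satisfies
$$\Omega_{X,Y}\otimes_{\Omega_Y}M_Y\ \xrightarrow{\ \sim\ }\ S_{X,Y}\otimes_{S_X}M_X\qquad(Y\le X).\tag{1}$$

Call $c=\{i,j,k\}$ a *triangle* if it is the support of a relation with three terms. Put
$$\theta_c=\frac{\omega_i-\omega_j}{l_k}=\frac{l_j\,dl_i-l_i\,dl_j}{l_il_jl_k}.$$
This logarithmic form has weight $-1$. Up to a nonzero constant, it is independent of the order of $i,j,k$.

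**Remark 1.** Suppose $r(Y)=2$ and $p(Y)\ge3$. The $\theta_c$ with $c\subset J(Y)$ span the space of forms $g\,\iota_Edx_Y/f_Y$, with $g$ homogeneous of degree $p(Y)-3$. Taking residues on a general affine line identifies this space with $R_Y$, and sends $\theta_c$ to a relation with support $c$. Hence a set of $\theta_c$ spans this space if the corresponding relations span $R_Y$.

*In the rest of this section, $\mathcal A$ is locally formal.* The irreducible factors of $\mathcal A_X$ are then the classes of the equivalence relation on $J(X)$ generated by the triangles, since $R_X$ is the direct sum of the relation spaces of these classes.

**Notation 2.** Declare some of the hyperplanes, possibly none, to be *marked*. Let $G_X=\bigoplus_jG_X^j$ be the $S_X$-algebra of rational forms generated by the $\omega_i$, the $\theta_c$, and the $\omega_i/l_i$ with $H_i$ marked, all indices being in $J(X)$. Let $\kappa=\kappa(X)$ be the number of irreducible factors of $\mathcal A_X$ with no marked hyperplane. Choose indices $i_1,\dots,i_\kappa$, one in each of these factors, and let $\iota_1,\dots,\iota_\kappa$ be the contractions by the Euler fields of these factors.

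The algebra $G_X$ contains $\Omega_X$, is stable under the $\iota_t$, and is the tensor product of the algebras of the irreducible factors. The family $G_X$ satisfies (1), because a triangle not contained in $J(Y)$ has an index $k\notin J(Y)$.

**Lemma 1.** *We have $G_X^1=N\oplus\bigoplus_{t=1}^\kappa S_X\omega_{i_t}$, where $N$ is the common kernel of the $\iota_t$. The $i$-th term of the minimal free resolution of $N$ is generated in weight $i-1$.*

**Proof:** Let $N$ be the submodule spanned by the generators of weight $-1$. It is killed by the $\iota_t$. It contains $\omega_i-\omega_j$ whenever $i,j$ lie in a triangle, and $\omega_i$ whenever $H_i$ is marked. This gives the decomposition. It remains to show that $\operatorname{Tor}_i(G_X^1,\mathbf C)$ has weight $i-1$ for $i\ge1$.

Suppose first that nothing is marked, and put $\widetilde G_X=\sum S_X\omega_i$. If $\sum g_i\omega_i=0$, then $l_i$ divides $g_i$. Hence there is a minimal resolution
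$$0\to S_X\otimes R_X\to S_X^{J(X)}\to\widetilde G_X\to0,$$
with $R_X$ in weight $1$.

If $r(Y)=2$, then $G^1_Y/\widetilde G_Y$ is concentrated in weight $-1$. The surjection
$$\bigoplus_{Y\le X,\ r(Y)=2}S_X\otimes_{S_Y}(G_Y^1/\widetilde G_Y)\longrightarrow G_X^1/\widetilde G_X$$
is injective. Indeed, on $U_{X,Y}$ only the summand indexed by $Y$ survives, this summand injects into its localization, and the map becomes bijective. Thus $\operatorname{Tor}_i(G_X^1/\widetilde G_X,\mathbf C)$ has weight $i-1$.

It now suffices to prove that $R_X\to\operatorname{Tor}_1(G_X^1,\mathbf C)$ is zero. For $Y$ as in Remark 1, the restriction of this map to $R_Y$ factors through the weight $1$ part of $\operatorname{Tor}_1(G_Y^1,\mathbf C)$. That part vanishes, because
$$G_Y^1=\mathfrak m_Y^{\,p(Y)-3}\,\frac{\iota_Edx_Y}{f_Y}\ \oplus\ S_Y\omega_i$$
has its relations in weight $0$. By formality these $R_Y$ span $R_X$.

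Finally, marking hyperplanes enlarges $G^1_X$, with quotient a direct sum of modules $S_X/(l_i)$ generated in weight $-1$. This preserves the assertion. ∎

**Proposition 1.** *The weight $k$ part of $H^q_{\mathfrak m}(G_X^j)$ vanishes if $q+j+k>\kappa(X)$. It also vanishes if $q=1$ and $j+k>0$.*

**Proof:** The second assertion follows from the first if $\mathcal A_X$ is irreducible. If it is reducible, the Künneth formula gives $H^1_{\mathfrak m}(G_X)=0$. For the first assertion, we show that $G_X^j$ is a retract of the derived $j$-th exterior power of $G_X^1$.

Let $F_X=S_X\otimes_{\mathbf C}\Lambda^\bullet V_X^*\otimes_{\mathbf C}G_X^1$ be the Koszul resolution of $G_X^1$ by free modules. Let $P_X=\bigoplus_jP_X^j$ be the exterior algebra of this complex over $S_X$, with the usual sign rule. There are transitive maps $P_Y\to P_X$ and an augmentation $\varepsilon:P_X\to G_X$. A constant $1$-form $\zeta$ lifts to $1\otimes\zeta\in F_X$. The $\iota_t$ lift to derivations of $P_X$, through $F_X\to G_X^1\to S_X$.

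By Lemma 1,
$$P_X=\Lambda F'\otimes\Lambda(w_1,\dots,w_\kappa),\qquad \iota_t=\partial/\partial w_t,$$
where $w_t=1\otimes\omega_{i_t}$ and $F'$ is a projective resolution of $N$. Put $I_X=H^{r(X)}_{\mathfrak m}(S_X)$, placed in cohomological degree $r(X)$. Its weights are at most $-r(X)$. The complex $\Lambda^jF'$ is a summand of $F'^{\otimes j}$. Replacing $F'$ by the minimal resolution gives:

$(*)$ *$I_X\otimes\Lambda^jF'$ is a summand of a complex homotopy equivalent to one whose term of degree $q$ has weights at most $-q-j$.*

In particular, $H^q_{\mathfrak m}(P_X^j)=H^q(I_X\otimes P_X^j)$ has weights at most $\kappa-q-j$.

Let $K_X$ be the Cousin complex [K] of the stratification of $V_X$ defined by $\mathcal A_X$. The strata are smooth and affine, so $K_X$ is a resolution of $S_X$, and
$$K_X^q=\bigoplus_{Y\le X,\ r(Y)=q}S_{X,Y}\otimes_{S_Y}I_Y .$$
Its restriction to $U_{X,Y}$ is $S_{X,Y}\otimes_{S_Y}K_Y$. Its complex of sections on $V_X\setminus0$ is $K_X/I_X$.

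Fix a Hermitian metric on $V^*$, and let $Z_{X,Y}$ be the orthogonal complement of $V_Y^*$ in $V_X^*$, viewed as a space of constant $1$-forms. By (1), the restriction of $G_X$ to $U_{X,Y}$ is $S_{X,Y}\otimes_{S_Y}G_Y\otimes\Lambda Z_{X,Y}$. We construct, by induction on $X$, $S_X$-linear chain maps
$$\sigma_X:G_X\to K_X\otimes P_X$$
with the following properties:

- they preserve the weight and the index $j$, and commute with the $\iota_t$;
- $(1\otimes\varepsilon)\sigma_X$ is the inclusion $G_X\to G_X[1/f_X]$;
- for $Y<X$, $\eta\in G_Y$ and $\zeta\in\Lambda Z_{X,Y}$,
$$\sigma_X(\eta\wedge\zeta)=\sigma_Y(\eta)\wedge\zeta\quad\text{on }U_{X,Y}.\tag{2}$$

For $X=V$ take the identity of $\mathbf C$. Let $X\ne V$. Formula (2) defines a chain map on each $U_{X,Y}$ with $Y<X$. It commutes with $\iota_t$, because $\iota_t$ acts on $G_Y$ and $P_Y$ as a sum of contractions attached to unmarked factors of $\mathcal A_Y$. These maps agree on overlaps, by induction and because $Z_{X,Y'}=Z_{X,Y}\oplus Z_{Y,Y'}$. They glue to a chain map $G_X\to(K_X/I_X)\otimes P_X$.

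Lift this map to $K_X\otimes P_X$ by giving it zero component in $I_X\otimes P_X$. The differential of the lift is a $1$-cocycle in the complex of those $S_X$-linear maps $G_X\to I_X\otimes P_X$ which preserve the weight and $j$ and commute with the $\iota_t$. Such a map is determined by its composite with the projection $w_1=\dots=w_\kappa=0$, and this composite is arbitrary. So the complex is the weight $0$ part of
$$\prod_j\operatorname{Hom}_{S_X}(G_X^j,\ I_X\otimes\Lambda^jF').$$
Since $G_X^j$ has weights at least $-j$, its first cohomology vanishes by $(*)$. We can therefore correct the lift to a chain map $\sigma_X$.

The map $P_X^j\to K_X\otimes P_X^j$ is a quasi-isomorphism, so $\sigma_X$ defines a morphism $G_X^j\to P_X^j$ in the graded derived category. Its composite with $\varepsilon$ is an endomorphism of the torsion-free module $G_X^j$ which is the identity after inverting $f_X$. It is thus the identity, and $H^q_{\mathfrak m}(G_X^j)$ is a summand of $H^q_{\mathfrak m}(P_X^j)$. ∎

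**Proposition 2.** *Let $\mathcal A$ be locally formal and $X\in L'(\mathcal A)$. The weight $k$ part of $H^q_{\mathfrak m}(\Omega^j(\mathcal A_X))$ vanishes if $q+j+k>1$.*

**Proof:** Mark no hyperplane of $\mathcal A$. A *system* will mean a family $(M_X)_{X\in L(\mathcal A)}$ of $G_X$-modules, graded by $j$ and by the weight $k$ and finite over $S_X$, with transitive $G_Y$-linear maps $M_Y\to M_X$ satisfying (1). Systems form a noetherian abelian category. Call $M$ *small* if every $H^0_{\mathfrak m}(M_X)$ lies in bidegrees $j+k\le0$. The system $\Omega(\mathcal A_X)$ is small: these groups vanish for $X\ne V$, and equal $\mathbf C$ for $X=V$. We prove the stated bound for every small system.

Let $M\ne0$ be small. If $Y$ is minimal with $M_Y\neq0$, then $M_Y$ is supported at the origin, by (1). We may therefore choose $Y$ *maximal* such that $H^0_{\mathfrak m}(M_Y)\ne0$. In this finite-dimensional module, take a homogeneous $u\neq0$ with $j$ maximal, and then with $k$ maximal. It is killed by the kernel $\mathfrak m_Y+G_Y^{>0}$ of the augmentation $G_Y\to\mathbf C$.

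Put $M'_X=G_Xu$ for $X\ge Y$, and $M'_X=0$ otherwise. This is a subsystem, since $u$ vanishes on $U_{X,Z}$ whenever $Z\not\ge Y$. For $X\ge Y$, the localization map
$$M'_X\to\Omega_{X,Y}\otimes_{\Omega_Y}\mathbf Cu$$
is injective. This is clear for $X=Y$. For $X>Y$, by induction its kernel vanishes on every $U_{X,Z}$ with $Z<X$, so the kernel lies in $H^0_{\mathfrak m}(M_X)=0$. Up to a shift by the bidegree of $u$, $M'_X$ is therefore the image $\overline G_X$ of
$$G_X\to\Omega_{X,Y}\otimes_{\Omega_Y}G_Y\to\Omega_{X,Y}\otimes_{\Omega_Y}\mathbf C .$$
This image is an algebra of rational forms on $Y/X$, which we now identify.

Let $\mathcal A^Y$ be the arrangement cut out on $Y$. Restriction maps $R_X$ onto the relation space of $(\mathcal A^Y)_X$, and sends a relation with three terms either to zero or to a relation with three terms. Hence $\mathcal A^Y$ is locally formal, as in [MMR], and its relation spaces are spanned by the relations of restricted triangles. The generators of $G_X$ have the following images.

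- The form $\omega_i$ maps to $0$ if $i\in J(Y)$, and to its restriction $\bar\omega_i$ otherwise.
- If $c\subset J(Y)$, then $\theta_c$ maps to $0$.
- If $c$ is disjoint from $J(Y)$, then $\theta_c$ maps to $0$ when the three restricted forms are proportional, and otherwise to the form of the restricted triangle.
- If $c$ has exactly one index in $J(Y)$, its other two indices $i,k$ define the same hyperplane of $Y$, and $\theta_c$ maps to a nonzero multiple of $\bar\omega_i/\bar l_i$. We mark this hyperplane.

By Remark 1, $\overline G_X$ is the algebra of Notation 2 for the marked arrangement $\mathcal A^Y$.

Suppose $\mathcal A_X$ is irreducible. We claim that $(\mathcal A^Y)_X$ has at most one unmarked factor. This is clear if $Y=V$. If $Y\ne V$, let $B\subset J(X)\setminus J(Y)$ be the set of indices lying over a given factor. Some triangle meets both $B$ and $J(X)\setminus B$. A triangle disjoint from $J(Y)$ lies over a single factor. So our triangle has exactly one index in $J(Y)$, and it marks the given factor. This proves the claim.

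Since $u$ has bidegree satisfying $j+k\le0$, Proposition 1 gives the required bound for $M'$. Its second assertion and the exact sequences
$$H^0_{\mathfrak m}(M_X)\to H^0_{\mathfrak m}(M_X/M'_X)\to H^1_{\mathfrak m}(M'_X)$$
show that $M/M'$ is again small. We repeat the construction with $M/M'$. By noetherianity, we obtain a finite filtration of $M$ whose quotients all satisfy the bound. ∎

## 2. The logarithmic Spencer complexes

In this section $\mathcal A$ is arbitrary and $a\in\mathbf N^p$ is fixed. Let $D_X$ be the Weyl algebra of $V_X$. Put $l_X^s=\prod_{i\in J(X)}l_i^{s_i}$, of weight $0$, and $\mathcal E_X=S_X[s,1/f_X]\,l_X^s$. The Spencer complex of $\mathcal E_X$ has the term $D_X\otimes_{S_X}(\Lambda^kV_X\otimes\mathcal E_X)$ in degree $-k$. In linear coordinates, its differential is
$$\mathbf d(P\otimes\tau\otimes u)=\sum_i\big(P\partial_i\otimes(dx_i\lrcorner\tau)\otimes u-P\otimes(dx_i\lrcorner\tau)\otimes\partial_iu\big).$$

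**Notation 3.** Let $\Theta_X^k$ be the module of those $\tau\in S_X\otimes\Lambda^kV_X$ for which $\iota_\tau dx_X/f_X$ is logarithmic. Set
$$C_X^{-k}=D_X\otimes_{S_X}\Theta_X^k[s]\,l_X^{s+a},\qquad C_{X,Y}=S_{X,Y}\,\frac{l_X^s}{l_Y^s}\otimes_{S_Y}C_Y\quad(Y\le X).$$
The algebra $D_X[s]$ acts on $C_{X,Y}$ by the Leibniz rule.

Logarithmic forms are stable under $d$, $\omega_i\wedge$ and $dx_i\wedge$, so $C_X$ is a subcomplex of the Spencer complex. They are stable under $\iota_E$, so $\Theta_X$ is stable under $E\wedge$. Note that $\Theta_X^0=S_X$ and $C_{X,V}=\mathcal E_X$.

**Lemma 2.** *There are $D_X[s]$-linear chain maps $\rho:C_X\to C_{X,Y}$ of weight $0$ which are quasi-isomorphisms on $U_{X,Y}$. They induce transitive maps $C_{X,Y}\to C_{X,Y'}$ for $Y'\le Y$. For a product of arrangements, this diagram is the tensor product over $\mathbf C[s]$ of the diagrams of the factors. The image of $C_X^0$ in $C_{X,V}$ is $D_X[s]\,l_X^{s+a}$.*

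**Proof:** Let $\pi:V_X\to V_Y$ be the projection. For $\tau\in\Lambda^kV_X$, $g\in S_{X,Y}\,l_X^s/l_Y^s$ and $u\in\mathcal E_Y$, put
$$\rho(P\otimes\tau\otimes gu)=P\cdot\big(g\otimes(1\otimes\pi\tau\otimes u)\big).$$
This is a chain map on the full Spencer complexes, because the derivatives of $g$ coming from the two terms of $\mathbf d$ cancel. Transitivity, compatibility with products and the last assertion follow from the formula.

Choose a splitting $V_X=V_Y\oplus W$ with $W=Y/X$. By (1), the restriction of $\Theta_X$ to $U_{X,Y}$ is $S_{X,Y}\otimes_{S_Y}\Theta_Y\otimes\Lambda W$. Thus $\rho$ maps $C_X$ to $C_{X,Y}$. Filter both complexes by $k$ plus the order of the operator. On $U_{X,Y}$, the complex $\operatorname{gr}C_X$ is the tensor product of $\operatorname{gr}C_{X,Y}$ with the Koszul complex $\operatorname{Sym}W\otimes\Lambda W$, and $\operatorname{gr}\rho$ is induced by the augmentation of the latter. So $\rho$ is a quasi-isomorphism there. ∎

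**Proposition 3.** *For $X\in L'(\mathcal A)$, the polynomial $e_X$ annihilates the weight $0$ part of the local hypercohomology module $H^1_{\mathfrak m}(C_X)$.*

**Proof:** Put $r=r(X)$ and $w=p(X)+a_X-2r+\delta(X)$. We claim that the weights of $H^{k+1}_{\mathfrak m}(\Omega^{r-k}(\mathcal A_X))$ are at most $-r+\delta(X)$.

If $\mathcal A_X$ is locally formal, this is Proposition 2. Otherwise $r\ge3$, and the group vanishes for $k=0$ because $\Omega^r(\mathcal A_X)$ is free. For $k\ge1$ we use Bath's theorem [Ba2]: for every central essential arrangement, the modules of logarithmic forms have Castelnuovo–Mumford regularity at most $0$. It bounds the weights by $-k-1\le-2$, as claimed.

It follows that $H^{k+1}_{\mathfrak m}(\Theta_X^k[s]\,l_X^{s+a})$ has weights at most $w$. The same holds for $H^{k+1}_{\mathfrak m}(C_X^{-k})$, by the order filtration, since derivatives lower the weight. By the hypercohomology spectral sequence, it holds for $H^1_{\mathfrak m}(C_X)$. An element of weight $0$ is therefore killed by $\mathfrak m^{w+1}$. As in [M1], it is then killed by
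$$\sum_{|\beta|=w+1}\frac{(w+1)!}{\beta!}\,\partial^\beta x^\beta=\prod_{j=0}^w(E+r+j).$$

It remains to compute the action of $E$. Define $h(P\otimes u)=P\otimes(E\wedge u)$ on $C_X$. If $u$ is a polyvector of weight $m$, then
$$(\mathbf dh+h\mathbf d)(1\otimes u)=\sum_i\partial_i\otimes x_iu-(s_X+m+r)(1\otimes u)=(E-s_X-m)(1\otimes u).$$
The operator $E-s_X-\text{weight}$ is $D_X[s]$-linear, so it equals $\mathbf dh+h\mathbf d$. Hence $E$ acts as $s_X$ on the weight $0$ part of $H^1_{\mathfrak m}(C_X)$. ∎

## 3. The Bernstein ideal of a locally formal arrangement

We begin with the factors common to all elements of $\mathcal B^a(\mathcal A)$. Up to Proposition 4, suppose that $\mathcal A$ is irreducible and $H_1\cap\dots\cap H_p=0$. We omit the subscript $X=0$.

Let $\lambda_m=s_1+\dots+s_p+n+m$. By Euler's identity, $\lambda_m$ kills the weight $m$ part of $\mathcal E/\sum_i\partial_i\mathcal E$. Let $\mathcal H_m$ be the tensor product of this part with the fraction field of $\mathbf C[s]/(\lambda_m)$. Let $\mathcal F_m\subset\mathcal H_m$ be spanned by the classes $g\,l^s$, with $g$ a homogeneous polynomial of degree $m$. The substitutions $T_i:s_i\mapsto s_i+1$ are commuting $D$-linear automorphisms of $\mathcal E$. They induce semilinear bijections $\mathcal H_m\to\mathcal H_{m+1}$.

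We recall the topological meaning of $\mathcal H_m$. Choose a point $\alpha$ of the hyperplane $\lambda_m=0$ which is generic over a countable field of definition of the data. Setting $s=\alpha$ then preserves dimensions and the linear independence of classes defined over that field. Put $\gamma_i=\alpha_i+1$ and $\omega_\gamma=\sum\gamma_i\omega_i$. Let $U$ be the complement of the arrangement in $\mathbf P=\mathbf P(V)$. Let $\mathcal W^\bullet$ be the analytic complex of logarithmic forms on $\mathbf P$ with values in $\mathcal O(m+n-p)$, with differential $d+\omega_\gamma\wedge$. On $U$ it resolves a local system $\mathcal L$.

This complex is acyclic at each point outside $U$. Indeed, suppose the point lies in the stratum of $Y$. In an affine chart centered there, we remove the terms $\gamma_i\omega_i$, $i\notin J(Y)$, by multiplying by a unit. Contraction with the Euler field $\xi$ of the chart is then a null-homotopy of $\operatorname{Lie}_\xi+\gamma_Y$. This operator is invertible on convergent germs, because $\gamma_Y\notin\mathbf Z$. The same argument applies to forms with poles of arbitrary order. By GAGA we obtain
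$$\mathcal H_m|_{s=\alpha}=\mathbf H^{n-1}(\mathbf P,\mathcal W^\bullet)=H_c^{n-1}(U,\mathcal L),\tag{3}$$
where $g\,l^s$ corresponds to $g\,\iota_Edx/f$. Since $U$ is affine, the same comparison shows that $H_c^q(U,\mathcal L)=0$ for $q\ne n-1$. Thus $\dim\mathcal H_m=|\chi(U)|$, which is nonzero because $\mathcal A$ is irreducible [STV].

**Lemma 3.** *There is an integer $\mu\ge0$ such that $\mathcal F_m=\mathcal H_m$ exactly when $m\ge\mu$. If $a\neq0$ and $0\le m<\mu+|a|$, then $\lambda_m$ divides every element of $\mathcal B^a(\mathcal A)$.*

**Proof:** We have $\mathcal F_m=0$ for $m<0$, and $\mathcal F_{m+1}=\sum_iT_i\mathcal F_m$ for $m\ge0$. Hence $\dim\mathcal F_m$ is nondecreasing. It eventually equals $|\chi(U)|$, since powers of $T_1\cdots T_p$ clear denominators. This defines $\mu$.

If $m\ge0$ and $\mathcal F_m=T_1\mathcal F_{m-1}$, then $\mathcal F_{m+1}=T_1\mathcal F_m$, and the dimension remains constant from then on. So it is strictly increasing for $-1\le m\le\mu$.

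Suppose $b\in\mathcal B^a(\mathcal A)$ is not divisible by $\lambda_m$. Multiplying its functional equation by the polynomials of degree $m$ gives $\mathcal F_m\subset T^a\mathcal F_{m-|a|}$. In the stated range this contradicts the strict increase. ∎

**Lemma 4.** *We have $\mu\ge p-2n+1$. If $R\ne\sum_{Y\ne0}R_Y$, then $\mu\ge p-n-1$.*

**Proof:** The case $n=1$ is trivial, so let $n\ge2$. For the first assertion put $e=0$ and $z=0\in\mathbf C^p$. For the second put $e=n-2$, and choose $z\in\mathbf C^p$ orthogonal to every $R_Y$ with $Y\ne0$, but not to $R$. In both cases we must show that $\mathcal F_m\ne\mathcal H_m$ for $m=p-2n+e$. We construct a nonzero linear form on (3) which kills $\mathcal F_m$. Here $\sum\gamma_i=n-e$.

Expand $\prod_i(l_i+tz_i)^{s_i}=\sum_ku_kt^k$. For $c\in R$ we have
$$\Big(\sum c_iT_i\Big)u_k=\Big(\sum c_iz_i\Big)u_{k-1}.$$
The class of $u_0=l^s$ is nonzero, by the proof of Lemma 3. Hence so is the class of $u_e$ in $\mathcal H_{-e}$. Specializing at the generic point $s=-\gamma$ gives a nonzero class in $H^{n-1}(U,\mathcal L^\vee)$.

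We choose a smooth representative of this class. For each $Y\ne0$ there is $v_Y\in V$ with $l_i(v_Y)=z_i$ for $i\in J(Y)$. Combine these vectors by a partition of unity on $\mathbf P$ subordinate to the images of the $U_{0,Y}$. We obtain a smooth $\mathbf C^*$-invariant map $v:V\setminus0\to V$ with $l_i(v)=z_i$ near $H_i\setminus0$. Let $\Psi$ be the coefficient of $t^e$ in
$$\prod_i\Big(1+t\,\frac{z_i-l_i(v)}{l_i}\Big)^{-\gamma_i}\ d(x_1-tv_1)\wedge\dots\wedge d(x_n-tv_n).$$
It is smooth on $V\setminus0$, homogeneous of weight $n-e$ under $\mathbf C^*$, and killed by $\iota_{\bar E}$. Thus $\psi=\iota_E\Psi$ is a smooth $(n-1)$-form on $\mathbf P$ with values in $\mathcal O(n-e)$.

The form $l^{-\gamma}\Psi$ is the coefficient of $t^e$ in the pullback of the closed form $\prod(l_i+tz_i)^{-\gamma_i}dx$ by $x\mapsto x-tv(x)$. Hence $\psi$ is closed for $d-\omega_\gamma\wedge$. The homotopy $x\mapsto x-\tau tv(x)$, $0\le\tau\le1$, is equivariant when $t$ has weight $1$. It shows that $\psi|_U$ represents the nonzero class just constructed.

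The product of $\psi$ with any logarithmic form is smooth. Indeed, near the stratum of $Y$ the functions $l_i(v)$, $i\in J(Y)$, are constant, so $\Psi$ is a multiple of $dx_Y$. Thus $\psi$ lies in the ideal generated by $dx_Y$ and $\iota_Edx_Y$. The product of either form with an element of $\Omega(\mathcal A_Y)$ is polynomial, and (1) gives the assertion.

Since smooth functions are flat over holomorphic functions [Mal], we can compute (3) with the Dolbeault resolution of $\mathcal W^\bullet$. By Stokes' formula, $\eta\mapsto\int_{\mathbf P}\eta\wedge\psi$ defines a linear form on (3). On forms with compact support in $U$ it is the Poincaré pairing with $[\psi]$, so it is nonzero. Finally, every component of $\psi$ has antiholomorphic degree at most $e\le n-2$, and hence positive holomorphic degree. Therefore $(g\,\iota_Edx/f)\wedge\psi=0$ for every polynomial $g$ of degree $m$. ∎

We return to an arbitrary arrangement.

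**Proposition 4 (a common divisor).** *Let $X\in L'(\mathcal A)$ with $a_X>0$. Every element of $\mathcal B^a(\mathcal A)$ is divisible by $s_X+r(X)+j$ for $0\le j\le p(X)+a_X-2r(X)$. If $R_X\ne\sum_{Y<X}R_Y$, this holds for $0\le j\le p(X)+a_X-r(X)-2$.*

**Proof:** Let $S'$ be the ring of polynomials on $V$ with the $l_i$, $i\notin J(X)$, inverted. If $b\in\mathcal B^a(\mathcal A)$, the Leibniz rule gives
$$b\,l_X^s\in S'\otimes_{S_X}D_X[s]\,l_X^{s+a}.$$
As $S'$ is faithfully flat over $S_X$, we get $b\,l_X^s\in D_X[s]\,l_X^{s+a}$. The coefficients of $b$, viewed as a polynomial in the $s_i$ with $i\notin J(X)$, therefore lie in $\mathcal B^a(\mathcal A_X)$. Apply Lemmas 3 and 4 to $\mathcal A_X$. ∎

**Proposition 5 (an explicit element).** *For every arrangement, $b^a\in\mathcal B^a(\mathcal A)$.*

**Proof:** We glue cocycles of the complexes $C_X$. To avoid extra factors when $\mathcal A_X$ is reducible, we need cochains with a commutative product. We use the Thom–Whitney construction [NA].

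Let $I$ be one of the ordered sets $[V,X]=\{Y\le X\}$ or $[V,X)=\{Y<X\}$, and let $\Omega(\Delta^k)$ be the algebra of polynomial forms on the $k$-simplex. An element of the complex $\mathcal T_X(I)$ assigns to each chain $Y_0\le\dots\le Y_k$ in $I$ an element of $\Omega(\Delta^k)\otimes C_{X,Y_0}$. These elements must be compatible with faces and degeneracies, through the maps of Lemma 2. Integration over simplices is a quasi-isomorphism from $\mathcal T_X(I)$ to the total complex of
$$\prod_{Y_0}C_{X,Y_0}\to\prod_{Y_0<Y_1}C_{X,Y_0}\to\cdots.$$

Since $[V,X]$ has a greatest element, $\mathcal T_X([V,X])$ is quasi-isomorphic to $C_X$. By Lemma 2, $\mathcal T_X([V,X))$ computes $R\Gamma(V_X\setminus0,C_X)$ by means of the cover $U_{X,Y}$. The restriction
$$\mathcal T_X([V,X])\to\mathcal T_X([V,X))\tag{4}$$
is surjective, because polynomial forms extend from the boundary of a simplex. Its kernel therefore computes $R\Gamma_{\mathfrak m}C_X$.

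Let $b_X$ be the product of the $e_Y$ over $Y\le X$ with $Y\in L'(\mathcal A)$ and $a_Y>0$. By induction on $r(X)$, we construct cocycles $\varphi_X\in\mathcal T_X([V,X])$ of degree $0$ and weight $0$ such that:

- **(i)** for $Y\le X$, the restriction of $\varphi_X$ to $[V,Y]$ is $(b_X/b_Y)\,(l_X^s/l_Y^s)\otimes\varphi_Y$;
- **(ii)** if the irreducible factors of $\mathcal A_X$ are the $\mathcal A_{X_t}$, then $\varphi_X$ is the product of the pullbacks of the $\varphi_{X_t}$ to $[V,X]=\prod_t[V,X_t]$.

The product in (ii) uses the wedge product on each simplex and the tensor product of Lemma 2. It is independent of the order of the factors, since they have total degree $0$.

If $a_X=0$, take the constant family defined by $1\otimes l_X^s\in C_X^0$. Both properties hold. In particular, $\varphi_V=1$.

If $a_X>0$ and $\mathcal A_X$ is reducible, define $\varphi_X$ by (ii). If $Y\le X$ has components $Y_t\le X_t$, the irreducible factors of $\mathcal A_Y$ are those of the $\mathcal A_{Y_t}$. So (i) follows by induction.

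If $a_X>0$ and $\mathcal A_X$ is irreducible, the cocycles
$$\frac{b_X}{e_X\,b_Y}\,\frac{l_X^s}{l_Y^s}\otimes\varphi_Y\qquad(Y<X)$$
agree on common chains, by (i). They define a cocycle of $\mathcal T_X([V,X))$ of degree $0$ and weight $0$. The obstruction to lifting it to a cocycle through (4) lies in the weight $0$ part of $H^1_{\mathfrak m}(C_X)$. By Proposition 3, its product with $e_X$ lifts. Take $\varphi_X$ to be a lift of weight $0$.

Now evaluate $\varphi_X$ on the chain $V\le X$. The result is a closed element of degree $0$ of $\Omega(\Delta^1)\otimes\mathcal E_X$, hence a constant. Its value at one endpoint is $b_X\,l_X^s$, by (i). Its value at the other lies in the image of $C_X^0$. Thus
$$b_X\,l_X^s\in D_X[s]\,l_X^{s+a}.$$
Take $X=H_1\cap\dots\cap H_p$ and lift the operator from $V_X$ to $V$. ∎

**Proof of Theorem 2:** The first assertion is Proposition 5. Under the stated conditions, Proposition 4 shows that each linear factor of $b^a$ divides every element of $\mathcal B^a(\mathcal A)$. These factors are distinct, so $b^a$ is a generator.

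For the last assertion, suppose that $\mathcal A_Y$ is formal for all $Y<X$. If $R_X=\sum_{Y<X}R_Y$, then $\mathcal A_X$ is also formal, and hence locally formal. So $X$ satisfies one of the two conditions. ∎

**Proof of Theorem 1:** Take $a=(1,\dots,1)$. If $\mathcal A$ is locally formal, then $b^a=b_{\mathcal A}$, so condition 1 implies condition 2 by Theorem 2. Condition 2 clearly implies condition 3. It also implies condition 4, because the substitution exchanges, up to sign, the factors indexed by $j$ and $2(p(X)-r(X))-j$.

Suppose that $\mathcal A$ is not locally formal, and choose $X$ minimal such that $\mathcal A_X$ is not formal. Then $\mathcal A_X$ is irreducible, $r(X)\ge3$, and $R_X\ne\sum_{Y<X}R_Y$. By Proposition 4, every element of $\mathcal B(\mathcal A)$ is divisible by
$$s_X+2p(X)-r(X)+1 .$$
This form does not divide $b_{\mathcal A}$, so condition 3 fails. If condition 4 held, every element would also be divisible by $s_X+r(X)-1$. But $b^a$ belongs to the ideal and has no such factor. So condition 4 fails as well. ∎
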